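\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp color degree thresholds for\\ properly colored short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f(n,r)$ be the minimum outdegree that forces a directed cycle of length at most $r$ in a digraph of order $n$, and let $f_c(n,r)$ be the minimum color degree that forces a properly colored cycle of length at most $r$ in an edge-colored graph of order $n$. Ding, Hu, Wang and Yang proved that $f_c(n,r)\le f(n,r)+2\sqrt n+1$ for $r\ge4$. We reduce the error term to $(1+o(1))\ln n/\ln\ln n$, which is best possible as a function of $n$. Assuming the Caccetta-H\"aggkvist Conjecture, we also determine $f_c(n,r)$ up to an absolute additive constant for all $n\ge r\ge4$, and show that it equals $\lceil n/r\rceil+1$ once $n/r$ exceeds the inverse factorial of $n$ by a constant. The only possible exception is $r=5$ with $5\mid n$, where our bounds differ by one.
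\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. A subgraph of an edge-colored graph $G$ is \emph{properly colored} if its adjacent edges have different colors. The \emph{color degree} $d^c(v)$ counts the colors on the edges at $v$, and $\delta^c(G)$ is the smallest color degree in $G$.

Edge-colored graphs without properly colored cycles were studied by Grossman and H\"aggkvist \cite{GH} and by Yeo \cite{YEO}. Their minimum color degree can be arbitrarily large \cite{LW}, and Fujita, Li and Zhang \cite{FLZ} found the sharp bound in terms of the order $n$. Up to an additive constant it is
\[
\lambda(n)=\min\{k: k!>n\}=(1+o(1))\frac{\ln n}{\ln\ln n}.
\]

For short cycles there is a second obstruction, due to Li \cite{LI}. If each arc of an oriented graph is colored by its head, then the properly colored cycles are exactly the directed cycles. Let $f(n,r)$ be the least $k$ such that every digraph of order $n$ and minimum outdegree at least $k$ has a directed cycle of length at most $r$.

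\begin{conjecture}[Caccetta and H\"aggkvist \cite{CH}]\label{ch}
For all $n\ge r$, $f(n,r)=\lceil n/r\rceil$.
\end{conjecture}

The conjecture is open. Shen \cite{SHEN} proved that minimum outdegree $k$ forces a directed cycle of length at most $n/k+73$. See \cite{AGHL} for recent preprints that lower this constant, and for the solution of the bipartite case.

Let $f_c(n,r)$ be the least $d$ such that every edge-colored graph $G$ of order $n$ with $\delta^c(G)\ge d$ has a properly colored cycle of length at most $r$. The two obstructions give
\begin{equation}\label{lower}
f_c(n,r)\ge\max\{\lceil n/r\rceil+1,\ \lambda(n)-1\};
\end{equation}
the constructions are recalled in Section 2. Li \cite{LI} showed that $f_c(n,3)=\lceil (n+1)/2\rceil$. Exact color degree conditions for rainbow cycles of one prescribed length appear in \cite{CMNO,CP}. For $r\ge4$, the best general upper bound known to us is the following.

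\begin{theorem}[Ding, Hu, Wang and Yang \cite{DHWY}]\label{old}
For $n\ge r\ge4$, $f_c(n,r)\le f(n,r)+2\sqrt n+1$.
\end{theorem}

Its authors asked for the true size of the term $2\sqrt n$, and named $r=4$ as the first open case. Our first result gives the best error term that is valid for all $r$.

\begin{theorem}\label{main}
For every $\varepsilon>0$, every sufficiently large $n$ and all $4\le r\le n$,
\[
f_c(n,r)\le f(n,r)+(1+\varepsilon)\frac{\ln n}{\ln\ln n}.
\]
\end{theorem}

\begin{remark}
Since $f(n,n)=1$, inequality \eqref{lower} shows that $1+\varepsilon$ cannot be replaced by $1-\varepsilon$.
\end{remark}

Under Conjecture \ref{ch} the two obstructions do not add up, and the error term disappears.

\begin{theorem}\label{exact}
There is an absolute constant $C$ with the following property. Let $r\ge4$, and suppose that Conjecture \ref{ch} holds for this $r$ and all orders. Then for all $n\ge r$,
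\[
f_c(n,r)\le\max\{\lceil n/r\rceil+1,\ \lambda(n)+C\},
\]
except that the first term is replaced by $n/5+2$ when $r=5$ and $5\mid n$. Outside this exception,
\[
f_c(n,r)=\lceil n/r\rceil+1\qquad\text{whenever } n/r\ge\lambda(n)+C.
\]
\end{theorem}

\begin{remark}
By \eqref{lower}, the range of the last equality is optimal up to the value of $C$. Since $f_c(n,r)\ge f(n,r)+1$ (see \cite{DHWY}), that equality in turn implies Conjecture \ref{ch} for the pair $(n,r)$.
\end{remark}

For large $r$, approximate forms of the conjecture transfer in the same way.

\begin{theorem}\label{large}
There is an absolute constant $C$ with the following property. Let $r\ge300$ and $1/r\le\gamma\le2/r$, and suppose that $f(k,r)\le\lceil\gamma k\rceil$ for all $k\ge r$. Then $f_c(n,r)\le\max\{\lceil\gamma n\rceil+1,\lambda(n)+C\}$ for all $n\ge r$.
\end{theorem}

This has a consequence that needs no conjecture.

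\begin{corollary}\label{cor}
There is an absolute constant $C$ such that $f_c(n,r)\le\max\{\lceil n/r\rceil+2,\lambda(n)+C\}$ whenever $10\sqrt n\le r\le n$.
\end{corollary}
\begin{proof}
If $r<300$, then $n<900$ and it suffices to take $C$ large. Otherwise Shen's theorem allows $\gamma=1/(r-73)$ in Theorem \ref{large}, and $n/(r-73)\le n/r+1$.
\end{proof}

Section 2 sets up the notation. In Section 3 we prove two lemmas on orientations and deduce Theorem \ref{main} by a minimax argument and random rounding. Theorems \ref{exact} and \ref{large} are proved in Section 4, using a vertex weighting that comes from a Nash equilibrium. Section 5 states what remains open.

\section{Basic Notation}
The \emph{girth} of a digraph is the length of a shortest directed cycle, and $N^-(v)$ is the in-neighborhood of $v$. Walks and paths in digraphs are directed. For nonnegative vertex weights $y$, we write $y(X)=\sum_{x\in X}y(x)$. An ordered pair $(u,u')$ has weight $y(u)y(u')$.

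We first verify \eqref{lower}. The \emph{circulant} of order $n$ has vertex set $\mathbb Z_n$ and arcs $x\to x+a$ for $1\le a<n/r$. Its girth exceeds $r$. For $n>r$, coloring its arcs by their heads gives color degree $\lceil n/r\rceil$; for $n=r$, use a tree instead.

The second bound is the one from \cite{FLZ}. We may assume $k=\lambda(n)-2\ge2$. Take a rooted tree in which vertices of depth $i$ have $k-i$ children. It has fewer than $ek!\le n$ vertices, and we bring the order up to $n$ by giving children to a vertex of depth $k$. Join every vertex $u$ to each descendant $v$, and color $uv$ by the child of $u$ on the path to $v$. All color degrees are at least $k$, and every cycle repeats a color at its highest vertex.

For the upper bounds, fix $r\ge4$ and an edge-colored graph $G$ on a set $V$ of $n$ vertices, with $\delta^c(G)\ge d$ and no properly colored cycle of length at most $r$. As in \cite{DHWY}, we may assume that $G$ is edge-minimal subject to $\delta^c(G)\ge d$. Every color class is then a star forest, and we call its components the \emph{stars} of $G$. A star $S$ has a center $z(S)$, a leaf set $L(S)$ and a fixed leaf $\ell(S)$. It is \emph{big} if $|L(S)|\ge2$. Either end of a one-edge star may serve as its center. A vertex $v$ lies in exactly $d^c(v)$ stars. By minimality, a leaf of a big star lies in exactly $d$ stars.

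An orientation of a subgraph of $G$ is \emph{consistent} if, from each star, it contains either only arcs towards the center, or a single arc away from the center. In such a digraph, two consecutive arcs have different colors, and so do two arcs with the same tail. A \emph{fork at $v$} is a pair of walks ending at $v$ whose last arcs have different colors. Its \emph{length} is the sum of their lengths.

\begin{fact}\label{fork}
Every consistent digraph has the following properties.
\begin{description}
\item[(i)] Its girth exceeds $r$.
\item[(ii)] A fork whose two walks start at the same vertex has length more than $r$.
\item[(iii)] Let $(P_1,P_2)$ and $(P_1',P_2')$ be forks at $v$ and $v'$, each of length at most $r/2$. If $P_1,P_1'$ start at $u$ and $P_2,P_2'$ start at $u'$, then $v=v'$.
\end{description}
\end{fact}
\begin{proof}
Directed cycles are properly colored, which gives (i). Hence all walks of length at most $r$ are paths. If (ii) fails for a fork at $v$, let $w$ be the last vertex before $v$ on the first path that also lies on the second. The two subpaths from $w$ to $v$ form a properly colored cycle of length at most $r$.

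For (iii), suppose $v\ne v'$. By (ii), $P_1$ and $P_2$ meet only in $v$, and $P_1'$ and $P_2'$ meet only in $v'$. Suppose $x\in P_1\cap P_2'$. If $x\ne v'$, then $uP_1xP_2'v'$ and $P_1'$ contradict (ii). If $x=v'$, then $u'P_2'xP_1v$ and $P_2$ do. So $P_1\cap P_2'=\emptyset$, and likewise $P_1'\cap P_2=\emptyset$. Let $w$ be the last vertex of $P_1$ on $P_1'$, and $w'$ the last vertex of $P_2$ on $P_2'$. The four subpaths from $w,w'$ to $v,v'$ form a properly colored cycle of length at most $r$.
\end{proof}

For a family $\R$ of stars, let $D_\R$ be the consistent digraph on $V$ with all arcs from $L(S)$ to $z(S)$ for $S\notin\R$, and the arc $z(S)\to\ell(S)$ for $S\in\R$. Let $\rho(u)$ be the number of stars in $\R$ having $u$ as a leaf. We call $\R$ \emph{$b$-admissible} if
\begin{itemize}
\item its members are big and have distinct centers;
\item $D_\R$ has no sink;
\item each $S\in\R$ has $b$ \emph{companions}, that is, other stars with center $z(S)$ and at least $|L(S)|$ leaves.
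\end{itemize}

\section{Proof of Theorem \ref{main}}
The first lemma is the source of the factorial.

\begin{lemma}\label{select}
Each of the following holds for a suitable choice of the centers of the one-edge stars.
\begin{description}
\item[(i)] If $0\le b\le d$ and $n<(d-b)!$, then there is a $b$-admissible family.
\item[(ii)] If $2n<d!$ and $K\ge1$, then there is a $0$-admissible family with $\sum_uK^{\rho(u)}\le2ne^K$.
\end{description}
\end{lemma}
\begin{proof}
Start with arbitrary centers, and put $b=0$ in (ii). Each vertex that is the center of more than $b$ stars sets aside $b$ largest ones and picks one of the others, uniformly and independently. Starting from $\R_0=\emptyset$, repeat the following while possible: if all stars having $z$ as a leaf belong to $\R_0$, add the star picked by $z$ (if any) to $\R_0$.

We claim that for any family $\mathcal T$ of $k\le d-b$ stars,
\begin{equation}\label{prob}
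\mathbb P(\mathcal T\subseteq\R_0)\le\frac{(d-b-k)!}{(d-b)!}.
\end{equation}
Let $\mathcal T'$ be the smallest family that contains $\mathcal T$ and, with each member $S$, all stars having $z(S)$ as a leaf. Then $\mathcal T\subseteq\R_0$ implies $\mathcal T'\subseteq\R_0$. If this can happen, fix one such outcome, and let $S_1,\dots,S_k$ be the first $k$ members of $\mathcal T'$ added in it. Their centers are distinct. The vertex $z(S_l)$ is a leaf of at most $l-1$ stars, so it picks among at least $d-b-l+1$ stars. In every outcome with $\mathcal T\subseteq\R_0$, all of $S_1,\dots,S_k$ are picked. This proves \eqref{prob}.

A sink of $D_{\R_0}$ is the center of at most $b$ stars, and all of the at least $d-b$ stars having it as a leaf belong to $\R_0$. So a sink exists with probability at most $n/(d-b)!$. Let $\R$ consist of the big stars in $\R_0$, and exchange center and leaf in the other members of $\R_0$. The digraph does not change, and (i) follows.

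For (ii), recall that $u$ is a leaf of at most $d$ big stars. By \eqref{prob},
\[
\E K^{\rho(u)}=\sum_{k=0}^d(K-1)^k\,\E\binom{\rho(u)}k\le\sum_{k=0}^d\frac{(K-1)^k}{k!}\le e^K.
\]
By Markov's inequality the required bound fails with probability at most $1/2$, while a sink exists with probability less than $1/2$.
\end{proof}

Fix an admissible family $\R$. The \emph{classes} at a vertex $v$ are the following disjoint sets: the union of all $L(S)$ with $S\notin\R$ and $z(S)=v$, which may be empty, and the singletons $\{z(S)\}$ with $S\notin\R$ and $\ell(S)=v$. Edges from $v$ to different classes have different colors. As $D_\R$ has no sink, each class $Q$ is contained in $N^-_{D_\R}(t(Q))$ for some vertex $t(Q)$.

We say that $u$ \emph{sees} $v$ if $u$ lies in a class at $v$. Then $u$ sees one vertex along each star outside $\R$ that contains $u$. So it sees at least $d-1-\rho(u)$ vertices, along edges of distinct colors. Given weights $y$, let $P(v)$ be the total weight of the classes at $v$, and $M(v)$ the weight of a heaviest one. The next lemma says that one class usually carries nearly all of this weight. Put $h=\lfloor r/4\rfloor$, and note that $(2r)^{1/h}\le14$.

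\begin{lemma}\label{classes}
Let $y(V)=1$.
\begin{description}
\item[(i)] For $0<\tau\le1$, the sum of $P(v)-M(v)$ over all $v$ with $M(v)\le\tau\le2P(v)$ is at most $216\tau^{-1/h}$.
\item[(ii)] If $y(N^-_{D_\R}(v))\le\mu\le1$ for all $v$, then
\[
d-\sum_uy(u)\rho(u)\le n\max\{\mu,1/(2r)\}+3025.
\]
\end{description}
\end{lemma}
\begin{proof}
(i) Put each $u$ into a random set $W$ independently with probability $\frac12\min\{1,y(u)/\tau\}$. Then $\E|W|^2\le\tau^{-2}$, and so $\E|W|^{1+1/h}\le\tau^{-1-1/h}$. Form a multigraph $J$ on $W$ as follows. For each $v\notin W$, choose a vertex of $W$ from every class at $v$ that meets $W$, and join one chosen vertex to all the others by edges labeled $v$.

In a cycle of $J$, a label occurs either once or on two consecutive edges. Replace the edges of each label $v$ by a path of length two through $v$. The result is a properly colored cycle of $G$ that is at most twice as long. So $J$ is simple and has no cycle of length at most $2h$. By the Moore bound, $J$ has at most $|W|^{1+1/h}+|W|$ edges. Thus $\E|E(J)|\le2\tau^{-1-1/h}$.

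Let $M(v)\le\tau\le2P(v)$, and let $Q$ be a class at $v$ other than a fixed heaviest one. It meets $W$ with probability at least $1-e^{-y(Q)/(2\tau)}\ge y(Q)/(3\tau)$. The classes other than $Q$ have total weight at least $P(v)/2\ge\tau/4$, so one of them meets $W$ with probability at least $1-e^{-1/8}\ge1/9$. Also $v\notin W$ with probability at least $1/2$. These three events are independent. Since $k-1\ge k/2$ for $k\ge2$, the expected number of edges labeled $v$ is at least $(P(v)-M(v))/(108\tau)$. Summing over $v$ gives (i).

(ii) Let $\tau=\max\{\mu,1/(2r)\}$. Then $M(v)\le\tau$ for all $v$, so (i) gives $\sum_vP(v)\le n\tau+216\cdot14$. On the other hand, $\sum_vP(v)\ge\sum_uy(u)(d-1-\rho(u))$.
\end{proof}

The proof of Theorem \ref{old} orients a subgraph of $G$. We instead build a digraph out of copies of vertices of $D_\R$, so that a vertex of little use can be traded for a copy of a more useful one.

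\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that $G$ exists with $d=f(n,r)+\lfloor(1+\varepsilon)\ln n/\ln\ln n\rfloor$. All estimates below are uniform in $r$. Let $K=\ln n/(\ln\ln n)^3$. For large $n$ we have $K\ge2$ and $d!>2n$. Take $\R$ from Lemma \ref{select}(ii), so that $\rho(u)\le(1+o(1))\ln n/\ln\ln n$ for all $u$. Arrows denote arcs of $D_\R$.

A \emph{plan} consists of a class $Q_v$ at each vertex $v$, a set $A\subseteq V$ and a vertex $w$. For $u\in V$, let $\phi_1(u)$ count the vertices $v$ seen by $u$ with $u\notin Q_v$, and let $\phi_2(u)$ count the vertices of $A$ seen by $u$. Let $\phi_3(u)=|A|$ if $u\to w$, and $\phi_3(u)=0$ otherwise. Put
\[
\Phi(u)=2\phi_1(u)\ln K+K\phi_2(u)-\phi_3(u)/2.
\]

\begin{claim}\label{plan}
There is a random plan with $\E\Phi(u)\le O(K\ln^2K)$ for every $u$.
\end{claim}
\begin{proof}
By the minimax theorem, it is enough to find, for each $y$ with $y(V)=1$, a plan with $\sum_uy(u)\Phi(u)\le O(K\ln^2K)$. Choose $w$ to maximize $\mu=y(N^-_{D_\R}(w))$. Since $f(n,r)\ge n/r$, Lemma \ref{classes}(ii) gives $\mu\ge1/(2r)$. Let $Q_v$ be a heaviest class at $v$, and let $A=\{v:P(v)\le\mu/(4K)\}$. As $2\ln K\le K$,
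\begin{align*}
\sum_uy(u)\Phi(u)&=2\ln K\sum_v(P(v)-M(v))+\sum_{v\in A}(KP(v)-\mu/2)\\
&\le2\ln K\sum_{v\notin A}(P(v)-M(v)).
\end{align*}
Let $\tau_k=\mu2^{-k}$ for $0\le k\le\lceil\log_2(2K)\rceil$. If $v\notin A$, then the largest such $k$ with $M(v)\le\tau_k$ satisfies $\tau_k\le2P(v)$. Moreover $\tau_k^{-1/h}\le(8rK)^{1/h}\le56K$. Now apply Lemma \ref{classes}(i) to each $\tau_k$.
\end{proof}

Let $Q_v^*$ be a most likely value of $Q_v$. Any other class at $v$ is chosen with probability at most $1/2$. Hence each $u$ lies in $Q^*_v$ for at least $d-1-\rho(u)-2\E\phi_1(u)$ vertices $v$.

Define a random map $\psi:V\to V$ by drawing an independent copy of the plan for each $v$. If $v\in A$ in this copy, let $\psi(v)$ be its vertex $w$; otherwise let $\psi(v)=t(Q_v^*)$. Let $\deg(u)$ be the number of $v$ with $u\to\psi(v)$.

Fix $u$, and consider the independent variables $\xi_v=\mathbf 1[u\in Q_v^*]-\mathbf 1[u\to\psi(v)]$. Put $\alpha_v=\mathbb P(v\in A)$ and $\alpha_v'=\mathbb P(v\in A,\ u\to w)$. If $u\in Q_v^*$, then
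\[
\E K^{\xi_v}\le1+(K-1)\alpha_v\le1+K\alpha_v-\alpha_v'/2.
\]
Otherwise $\E K^{\xi_v}\le1-\alpha_v'/2$. Therefore $\E K^{\sum_v\xi_v}\le\exp(K\E\phi_2(u)-\E\phi_3(u)/2)$, and so
\[
\E K^{d-1-\deg(u)}\le K^{\rho(u)}e^{\E\Phi(u)}.
\]
By Claim \ref{plan} and the choice of $\R$, the sum of the right-hand side over $u$ is at most $ne^{O(K\ln^2K)}=n^{1+o(1)}$. So for some $\psi$, every $u$ satisfies
\[
\deg(u)\ge d-1-(1+o(1))\frac{\ln n}{\ln K}\ge f(n,r).
\]
Define a digraph on $V$ with an arc from $v$ to $v'$ whenever $\psi(v)\to\psi(v')$. The outdegree of $v$ is $\deg(\psi(v))\ge f(n,r)$, so there is a directed cycle of length at most $r$. Its image under $\psi$ contradicts Fact \ref{fork}(i).
\end{proof}

\section{Proofs of Theorems \ref{exact} and \ref{large}}
Throughout this section we assume that $1/r\le\gamma\le2/r$, that $f(k,r)\le\lceil\gamma k\rceil$ for all $k\ge r$, and that
\[
d-1\ge\gamma n,\qquad d\ge\lambda(n)+C,
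\]
where $C$ is large. We look for a contradiction. Put
\[
i=\lfloor r/2\rfloor,\qquad j=\lceil r/2\rceil,\qquad\theta=1-\gamma,\qquad g_l=1+\theta+\dots+\theta^{l-1}\quad(g_0=0).
\]

\subsection{Equilibrium Weights}
Call a nonempty digraph with positive weights \emph{full} if its girth exceeds $r$ and $y(N^-(v))+y(v)/r\ge1$ for all $v$. Let $\Gamma^lX$ be the set of vertices with a path of length at most $l$ to $X$, including $X$ itself, and let $\Gamma=\Gamma^1$.

Growth estimates for distance layers are a standard tool for Conjecture \ref{ch} \cite{CS,SHEN}. The recursion in Lemma \ref{growth}(ii) and the count of pairs at complementary radii in Lemma \ref{pairs} are variants of arguments that appear in \cite{AGHL,KKKM}.

\begin{lemma}\label{growth}
\emph{(i)} Every nonempty digraph $D$ with positive weights and girth more than $r$ has a vertex $v$ with $y(N^-(v))+y(v)/r\le\gamma y(V(D))$.

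\emph{(ii)} A full digraph has total weight at least $1/\gamma$, and $y(\Gamma^lX)\ge g_l+\theta^ly(X)$ for each nonempty vertex set $X$.
\end{lemma}
\begin{proof}
Replace each $v$ by a circulant of order $\lceil ky(v)\rceil$, and each arc by all arcs from one circulant to the other. The girth still exceeds $r$, and a copy of $v$ has indegree at least $k(y(N^-(v))+y(v)/r)-1$. Apply the hypothesis on $f$ to the reversed digraph and let $k\to\infty$. This gives (i) and the first part of (ii). Applying (i) to the subdigraph induced by $X$ gives a vertex of $X$ whose in-neighbors outside $X$ have weight at least $1-\gamma y(X)$. So $y(\Gamma X)\ge1+\theta y(X)$, and we iterate.
\end{proof}

Let $\R$ be admissible. Nash's theorem on symmetric games \cite{NASH} states that for every real square matrix $A$ there is a probability vector $y$ supported on the coordinates where $Ay$ is largest. After scaling, it gives nonnegative weights on $V$, with support $U\ne\emptyset$, such that
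\begin{equation}\label{nash}
y(N^-_{D_\R}(v))+y(v)/r\le1\quad\text{for all }v\in V,\text{ with equality for }v\in U.
\end{equation}
As $D_\R$ has no sink, $y(v)\le1$ for all $v$. The digraph $D=D_\R[U]$ is full, and each of its vertices has an in-neighbor. From now on $\Gamma$ refers to $D$. Let $\omega=y(V)\ge1/\gamma$. Since each vertex lies in at least $d$ stars,
\begin{equation}\label{count}
d\omega\le\sum_S\big(y(L(S))+y(z(S))\big).
\end{equation}
A star is \emph{active} if it has a leaf in $U$. An ordered pair of vertices of $D$ is \emph{remote} if its distance exceeds $j$ in both directions. Let $q$ be the total weight of the remote pairs. For $x\in U$ put
\[
\beta(x)=y(\Gamma^ix)+y(\Gamma^jx)-y(x).
\]

\begin{lemma}\label{pairs}
We have $q+\sum_{x\in U}y(x)\beta(x)\le\omega^2$, and $\beta(x)\ge1/\gamma-1$ for all $x\in U$.
\end{lemma}
\begin{proof}
For $u\ne x$, at most one of $u\in\Gamma^ix$ and $x\in\Gamma^ju$ holds, and neither holds for a remote pair. Summing over ordered pairs gives the first inequality.

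For the second, take disjoint copies $D_1$ of $D[\Gamma^ix]-x$ and $D_2$ of $D[\Gamma^jx]-x$. The \emph{level} of a vertex is its distance to $x$ in $D$. Raise the weight of one vertex of level $1$ in $D_2$ by $y(x)/r$, so that this level has weight $1$. Add a new vertex $o$ of weight $1$. Add all arcs from $o$ to level $j$ of $D_2$, from level $1$ of $D_2$ to level $i$ of $D_1$, and from level $1$ of $D_1$ to $o$. A cycle that uses a new arc visits $o$ and all $i+j$ levels, so the girth exceeds $r$. The new digraph is full, because vertices outside the two last levels keep all their in-neighbors, and $y(x)\le y(o)$. Its weight is at most $\beta(x)+1$, and Lemma \ref{growth}(ii) applies.
\end{proof}

\subsection{Large $r$}
\begin{proof}[\textbf{Proof of Theorem \ref{large}}]
By Lemma \ref{select}(i), we may take $\R$ to be $2001$-admissible. Let $Z$ be the set of centers of active stars in $\R$. For $z\in Z$, let $S_z$ be its star in $\R$, and put $B=\sum_{z\in Z}|L(S_z)|$. Let $l=\lfloor r/4\rfloor-2$. Then $l\ge0.24r$ and $\theta^l\ge1/2$, so $y(\Gamma^lx)\ge0.12r$ for all $x\in U$.

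Define a consistent digraph $H_0\supseteq D$ using the active stars $S$. If $S\in\R$ and $z(S),\ell(S)\in U$, take the arc $z(S)\to\ell(S)$. Otherwise take all arcs from $L(S)\cap U$ to $z(S)$. Every $z\in Z$ has an in-neighbor $x_z\in U$ in $H_0$.

\begin{claim}\label{total}
$\omega\le1.01/\gamma$.
\end{claim}
\begin{proof}
For $z\in Z$, let $\mathcal C_z$ consist of $2000$ companions of $S_z$ that avoid the edge $x_zz$. Suppose that $v$ is a leaf of both $S\in\mathcal C_z$ and $S'\in\mathcal C_{z'}$, where $z\ne z'$. We show that $\Gamma^lx_z$ and $\Gamma^lx_{z'}$ are disjoint. If not, $H_0$ has two walks of length at most $l+1$ with a common start and with last arcs $x_zz$ and $x_{z'}z'$. Neither uses an edge of $S$: as $S\notin\R$, such an arc would enter $z$ in a color other than that of $x_zz$, contrary to Fact \ref{fork}(ii). The same holds for $S'$. So the two walks, extended by $zv$ and $z'v$, form a consistent digraph. They are a fork of length at most $2l+4\le r$, again contrary to Fact \ref{fork}(ii).

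Thus each vertex is a leaf of at most $10\omega/r$ stars in $\bigcup_z\mathcal C_z$. It follows that $2000B\le10\omega n/r\le10\omega d$, and hence $\sum_uy(u)\rho(u)\le B\le\omega d/200$. Lemma \ref{classes}(ii), applied to $y/\omega$, gives
\[
0.995d\le n\max\{1/\omega,1/(2r)\}+3025.
\]
Since $n/(2r)\le d/2$ and $d$ is large, $\omega\le1.01n/d\le1.01/\gamma$.
\end{proof}

Call a star \emph{idle} if it is not active and its center lies in $U\cup Z$. Extend $H_0$ to a consistent digraph $H$ by adding, for each idle star, an arc from its center to an arbitrary leaf.

\begin{claim}\label{nofork}
For every choice of these leaves, arcs of $H$ with the same head have the same color.
\end{claim}
\begin{proof}
Each arc of $H$ ends a walk of length at most two that starts in $U$. So if the claim fails, there is a fork of length at most four whose walks start at $x,x'\in U$. Since $2l+4+j\le r$, Fact \ref{fork}(ii) shows that all pairs in $\Gamma^lx\times\Gamma^lx'$ are remote. In particular these two sets are disjoint, and $q\ge2(0.12r)^2>0.028r^2$. But Lemma \ref{pairs} and Claim \ref{total} give
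\[
q\le\omega(\omega-1/\gamma+1)\le1.01r(0.01r+1)<0.014r^2.\qedhere
\]
\end{proof}

Let $I\subseteq V\setminus U$ be the set of all leaves of idle stars. By Claim \ref{nofork}, the idle stars have disjoint leaf sets, no vertex of $I$ is the center of an active star, and each vertex is the center of at most one active star outside $\R$. We now bound the sum in \eqref{count}.
\begin{itemize}
\item By \eqref{nash}, the active stars outside $\R$ contribute at most
\[
\sum_{v\notin I}(1-y(v)/r)+\omega=n-|I|-\omega/r+\omega.
\]
\item The active stars in $\R$ contribute at most $B+|Z|\le2B$.
\item The other stars contribute at most the number of idle stars. Each $S_z$ has at least $2000$ idle companions $S$, and these satisfy $|L(S)|-1\ge|L(S_z)|/2$. So the number of idle stars is at most $|I|-1000B$.
\end{itemize}
Hence $(d-1)\omega\le n-\omega/r<n$. This contradicts $d-1\ge\gamma n$ and $\omega\ge1/\gamma$.
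\end{proof}

\subsection{Small $r$}
For small $r$ the count of remote pairs no longer excludes forks, so we measure their effect on \eqref{count}.

\begin{proof}[\textbf{Proof of Theorem \ref{exact}}]
Take $\gamma=1/r$. By Theorem \ref{large} we may assume $4\le r<300$. We have $n\le r(d-1)$, and for $r=5$ we may assume $n<5(d-1)$. Below, $o(1)$ refers to $d\to\infty$.

\begin{claim}
The centers of the one-edge stars can be chosen so that $\R=\emptyset$ is admissible.
\end{claim}
\begin{proof}
Suppose that $z$ is the center of $d-1$ big stars, and let $A$ consist of one leaf from each. Then $z$ keeps all its colors in $G-A$. Any other vertex of $G-A$ is joined to $A$ in at most one color, since otherwise it lies on a properly colored $C_4$ with $z$. So $\delta^c(G-A)\ge d-1$, and Theorem \ref{old} gives
\[
d-1<\frac{n-d+1}r+2\sqrt n+2\le d-1-\frac{d-1}r+2\sqrt{rd}+2,
\]
which is false for large $d$. Hence a vertex that is not a leaf of a big star lies in at least two one-edge stars. Orient the one-edge stars so that indegree and outdegree differ by at most one at each vertex, and take the heads as centers. Now every vertex is a leaf of some star.
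\end{proof}

Take $\R=\emptyset$ and $y$ as in \eqref{nash}. Lemma \ref{classes}(ii), applied to $y/\omega$, gives $r\le\omega\le r+o(1)$. Let $H$ have all arcs from $L(S)\cap U$ to $z(S)$ for each active $S$, and the arc $z(S)\to\ell(S)$ for each other star with center in $U$. Then $H$ is consistent and $H[U]=D$.

Split $N^-_H(v)\subseteq U$ into \emph{branches} according to the color of the arc to $v$. Each branch has weight at most $1$. Let $s(v)$ be the number of branches and $p(v)$ their total weight. Let $\sigma(v)=\sum y(X)y(X')$, summed over ordered pairs of distinct branches at $v$. For $v\in U$ we have $p(v)=1-y(v)/r$, and $s(v)\ge1$ is the number of active stars with center $v$. Define
\[
e(v)=\begin{cases}y(v)(s(v)-1)&\text{if }v\in U,\\ \max\{0,p(v)-1\}&\text{if }v\notin U,\end{cases}
\qquad E=\sum_ve(v).
\]
By \eqref{count}, $d\omega\le\sum_vp(v)+\sum_{v\in U}y(v)s(v)\le n-\omega/r+\omega+E$. As $\omega\ge r$,
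\begin{equation}\label{excess}
E\ge r(d-1)+1-n\ge1.
\end{equation}
Numbers in $[0,1]$ with sum $1+a$, where $a\ge0$, have sum of squares at most $1+a^2$. Therefore
\begin{equation}\label{sigma}
\sigma(v)\ge2e(v)\qquad(v\notin U).
\end{equation}

Let $m=i-2$. For distinct branches $X,X'$ at $v$, put
\[
F(X,X')=\bigcup_{l=0}^m\Gamma^lX\times\Gamma^{m-l}X'.
\]
Each pair in this set starts a fork at $v$ of length at most $i$, so it is remote by Fact \ref{fork}(ii). These sets are pairwise disjoint, by Fact \ref{fork}(ii) for the same $v$ and by Fact \ref{fork}(iii) for different $v$. Let $q(v)$ be the total weight of those belonging to $v$. Then
\begin{equation}\label{budget}
q(v)\ge\sigma(v),\qquad\sum_vq(v)+\sum_{x\in U}y(x)\beta(x)\le\omega^2.
\end{equation}

For $x\in U$, the sets $\Gamma^{i-1}X$ over the branches $X$ at $x$ are disjoint and avoid $x$. This remains true if one of them is enlarged to $\Gamma^{j-1}X$. So Lemma \ref{growth}(ii) gives
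\begin{align}
\beta(x)&\ge y(x)+(2s(x)-1)g_{i-1}+g_{j-1}+(\theta^{i-1}+\theta^{j-1})p(x)\nonumber\\
&\ge g_i+g_j+2g_{i-1}(s(x)-1).\label{beta}
\end{align}

\medskip\noindent\textbf{Case 1: $r=5$.}
Here $g_1=1$ and $g_2+g_3=4.24$. By \eqref{sigma}--\eqref{beta}, $2E\le\omega(\omega-4.24)=3.8+o(1)$. But $n<5(d-1)$, so \eqref{excess} gives $E\ge2$, a contradiction.

\medskip\noindent\textbf{Case 2: $r\ge6$.}
Let $\chi(v)=q(v)+y(v)(\beta(v)-r+1)$ for $v\in U$, and $\chi(v)=q(v)$ otherwise. By Lemma \ref{pairs} and \eqref{budget}, these numbers are nonnegative and have sum at most $\omega(\omega-r+1)=r+o(1)$. Let $\kappa=2.2$ for even $r$ and $\kappa=3.2$ for odd $r$.

\begin{claim}\label{charge}
If $e(v)>0$, then $s(v)\ge2$ and $\chi(v)\ge(m+1)(s(v)-1)+\kappa e(v)$.
\end{claim}
\begin{proof}
The first assertion is clear. Let $X,X'$ be distinct branches at $v$, of weights $a,a'$. Put $a_l=g_l+\theta^la$ and $a_l'=g_l+\theta^la'$. The weight of $F(X,X')$ is at least the area of $\bigcup_{l=0}^m[0,a_l]\times[0,a'_{m-l}]$. The numbers $a_l,a'_l$ cut this region into cells $(k,l)$ with $k+l\le m$, and $a_l-a_{l-1}=\theta^{l-1}(1-a/r)\ge\theta^l$. The cells $(0,0),(0,1),(1,0)$ have total area $a+a'+(1-2/r)aa'$. Each cell $(1,l)$ with $1\le l\le m-1$ has area at least $\theta^m\ge1/2$. Summing over ordered pairs of branches,
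\[
q(v)\ge(s(v)-1)(2p(v)+m-1)+\tfrac23\sigma(v).
\]
If $v\notin U$, then by \eqref{sigma} this is at least $(m+1)(s(v)-1)+\frac{10}3e(v)$, as required.

If $v\in U$, it is at least $(m+1)(s(v)-1)-2e(v)/r$. By \eqref{beta}, it then suffices to check that
\[
2g_{i-1}-\max\{0,r-1-g_i-g_j\}-2/r\ge\kappa.
\]
Since $g_l\ge l-\binom l2/r$, we have $2g_{i-1}\ge3i/2-1$, and the maximum is at most $i/2-1$. So the left side is at least $i-2/r$, which is enough unless $r=7$. For $r=7$ the left side equals $1112/343>3.2$.
\end{proof}

Now $2(m+1)+\kappa=r+0.2$ and $E\ge1$. By Claim \ref{charge}, exactly one vertex $v$ has $e(v)>0$, and it satisfies $s(v)=2$ and $e(v)\ge1$. Thus either $y(v)=1$, or both branches at $v$ have weight $1$. In both cases some $X\subseteq U$ has $y(X)=1$.

This is impossible for an arithmetic reason. On $U$, equation \eqref{nash} reads $(\mathrm{Id}+rA)y=r\mathbf 1$ with an integer matrix $A$. The determinant $\Delta$ of $\mathrm{Id}+rA$ is congruent to $1$ modulo $r$. By Cramer's rule, $\Delta y(x)$ is an integer multiple of $r$ for each $x\in U$. So $r$ divides $\Delta y(X)=\Delta$, a contradiction.

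\medskip\noindent\textbf{Case 3: $r=4$.}
For $x\in U$, let $\eta(x)=\sum_X\big(y(\Gamma X)-1-\frac34y(X)\big)$, summed over the branches at $x$. Each term is nonnegative by Lemma \ref{growth}(ii). We have
\[
\beta(x)=y(x)+2\sum_Xy(\Gamma X)=\tfrac72+2(s(x)-1)+\tfrac58y(x)+2\eta(x).
\]
Hence \eqref{sigma} and \eqref{budget} give
\[
2E+\sum_{x\in U}\big(\sigma(x)+\tfrac58y(x)^2+2y(x)\eta(x)\big)\le\omega(\omega-\tfrac72)=2+o(1).
\]
As $E\ge1$, the sum over $U$ is $o(1)$. So, uniformly in $x\in U$, we have $y(x)=o(1)$ and a heaviest branch at $x$ has weight $1-o(1)$. Also $\eta(x)=o(1)$ outside a set of weight $o(1)$. Delete this set, keep at each vertex only the arcs from a heaviest branch, and multiply the weights by a suitable factor $1+o(1)$. We obtain a full digraph, to which $N^-$ and $\Gamma$ now refer, such that
\[
y(N^-(x))\ge1,\qquad y(\Gamma^2x)\le\tfrac74+o(1)\qquad\text{for all }x.
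\]

Fix $x$, and let $X=N^-(x)$ and $Y=\Gamma X\setminus X$. By Lemma \ref{growth}(ii), $y(X)=1+o(1)$ and $y(Y)\le\frac34+o(1)$. By Lemma \ref{growth}(i) there is $u\in X$ for which $X'=N^-(u)\cap X$ has weight at most $\frac14+o(1)$. Let $Y'=N^-(u)\cap Y$. Since $y(X')+y(Y')\ge1$, we get $y(X')=\frac14+o(1)$ and $y(Y\setminus Y')=o(1)$. The set $\Gamma X'\subseteq X\cup Y$ has weight at least $\frac{19}{16}-o(1)$, and both $\Gamma X'$ and $\Gamma Y'$ lie in $\Gamma^2u$. Therefore
\[
y\big(\Gamma Y'\setminus(X\cup Y)\big)\le\tfrac9{16}+o(1).
\]
To the subdigraph induced by $X\cup Y'$, add vertices $o_1,o_2,o_3$ of weights $\frac{25}{32},\frac78,\frac9{16}$, and all arcs
\[
X\to o_1\to o_2\to o_3\to Y'.
\]
The girth exceeds $4$. Since $\frac{25}{32}+\frac14\cdot\frac78=1$ and $\frac78+\frac14\cdot\frac9{16}>1$, every vertex satisfies $y(N^-(v))+y(v)/4\ge1-o(1)$. But the total weight is at most $\frac{127}{32}+o(1)$, contrary to Lemma \ref{growth}(i).

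This proves the upper bound, and the equality follows from \eqref{lower}.
\end{proof}

\section{Concluding Remarks}
Our results suggest that the two obstructions in \eqref{lower} are the only ones.

\begin{prob}
Is $f_c(n,r)=\max\{f(n,r)+1,\ f_c(n,n)\}$ for all large $n$ and all $4\le r\le n$?
\end{prob}

We have not proved this. Under Conjecture \ref{ch}, two cases remain. When $n/r<\lambda(n)+C$, we know $f_c(n,r)$ only up to an additive constant. When $r=5$ and $5\mid n$, our estimate $E\le1.9+o(1)$ is too weak to contradict \eqref{excess}, and the value is $n/5+1$ or $n/5+2$. Without the conjecture, we do not know whether $f_c(n,r)-f(n,r)$ is bounded for fixed $r\ge4$.

\end{document}
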